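\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Dr}{D_{\mathrm{rad}}}
\newcommand{\Da}{D_{\mathrm{ang}}}
\newcommand{\KL}{\mathrm{KL}}

\title{Finite sample optimality of the maximum likelihood estimator\\ in log-concave generalized linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

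\begin{abstract}
We study the maximum likelihood estimator (MLE) in regression models whose log-likelihood is concave in a linear index and whose likelihood ratios are monotone. The class contains Poisson, logistic, probit, negative binomial, ordinal and censored regression, and linear regression with any log-concave noise. For a Gaussian design, or any Gaussian scale mixture, we prove one inequality with universal constants that holds for every such model, every parameter, every sample size $n$ and every dimension $d$. With probability $1-e^{-z}$, the log-likelihood ratio is $O(d+z)$, and the MLE lies in a fourfold dilate of the Hellinger ball of squared radius $O((d+z)/n)$. No smoothness, moment or signal strength condition is needed. A local minimax lower bound shows that no estimator does better in the directions orthogonal to the parameter. We also obtain matching bounds for Poisson, logistic and linear regression under every log-concave design. In Poisson regression, the excess risk is $O(d/n)$ once $n/d$ exceeds the exponential of an explicit Kullback--Leibler divergence and the expected total count exceeds a multiple of $d$.
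\end{abstract}

\section{Introduction and problem formulation}

The finite sample theory of maximum likelihood in generalized linear models (GLMs) has been built one model at a time. Sharp bounds are known for logistic regression \cite{CLM,CPZ}, and Lerasle and Roche \cite{LR} recently took up Poisson regression. Their work shows why each model has needed its own proof. The usual argument compares the empirical Hessian with the Fisher information, and in the Poisson model this comparison fails over a long range of sample sizes. In this paper we make no use of the Hessian. We show that a single inequality governs the MLE in all the classical GLMs and in many irregular ones.

\subsection{Problem setting and main questions}

Let $(P_t)_{t\in\R}$ be probability measures on $\R$, with jointly Borel densities $p_t(y)$ with respect to a $\sigma$-finite measure $\mu$. We observe $n$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\R^d\times\R$, where
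\[
Y\mid X\sim P_\theta,\qquad \theta=\dotp{\beta_*}{X}.
\]
We make two assumptions on the model.
\begin{itemize}
\item[(C)] \emph{Concavity.} For every $y$, the map $t\mapsto\log p_t(y)\in[-\infty,\infty)$ is concave.
\item[(M)] \emph{Monotone likelihood ratio.} If $s<t$ and $y<y'$, then $p_s(y)p_t(y')\ge p_s(y')p_t(y)$.
\end{itemize}
They hold for every canonical exponential family with parameter space $\R$, in particular for the Poisson and logistic models. They also hold for negative binomial and Gamma regression with the logarithmic link. They hold for $Y=\theta+\text{noise}$ with any log-concave noise density, and for its discretized or censored versions (probit, ordinal and tobit regression). Densities may vanish, and the Fisher information may be zero or infinite.

An MLE is any minimizer $\hat\beta_n$ of the convex function
\[
\hat L_n(\beta)=-\frac1n\sum_{i=1}^n\log p_{\dotp{\beta}{X_i}}(Y_i).
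\]
We consider three questions.
\begin{enumerate}
\item \emph{Existence:} for which sample sizes is there an MLE?
\item \emph{Performance:} how far is it from $\beta_*$, and how large is the likelihood ratio?
\item \emph{Optimality:} could another estimator do better?
\end{enumerate}
An answer valid for all models needs a common measure of difficulty. We use the squared Hellinger distance
\[
h^2(s,t)=1-\int\sqrt{p_sp_t}\,d\mu,\qquad D(\beta)=\E\,h^2\big(\theta,\dotp{\beta}{X}\big).
\]
The Hellinger ball, and its modulus of continuity for a seminorm $N$, are
\[
\cB(\eps)=\{\beta: D(\beta)\le\eps\},\qquad \omega_N(\eps)=\sup_{\beta\in\cB(\eps)}N(\beta-\beta_*).
\]
For a regular model and small $\eps$, the ball is close to a Fisher ellipsoid. For larger $\eps$ it may be asymmetric, nonconvex or unbounded.

\subsection{Existing results}

\subsubsection{Classical asymptotics}

For a fixed regular model and $n\to\infty$, the MLE is efficient and twice the log-likelihood ratio converges to $\chi^2(d)$ \cite{vdV}. This approximation fails when $d$ is proportional to $n$ \cite{SC}. The Hellinger distance has long been used to go beyond regular models \cite{LeCam,Birge,IH}, and its modulus of continuity was introduced by Donoho and Liu \cite{DL}. The optimal estimators of Le Cam and Birg\'e are built from tests. Hellinger bounds for the MLE itself, such as \cite{WS}, depend on a bracketing entropy that has to be estimated for each model.

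\subsubsection{Non-asymptotic setting}

The general results of \cite{Spok,OB} require smoothness and tail conditions on the score. The sharper results concern specific models. We write $B=\norm{\beta_*}$.

For logistic regression with Gaussian design and $B\ge e$, Chardon, Lerasle and Mourtada \cite{CLM} prove that the MLE has excess risk $O((d+z)/n)$ once $n\gtrsim B(d+z)$. For a wider class of designs they lose a factor $\log^4B$. Chen and Mazumdar \cite{CM} refine the estimation of the norm, and probit responses are treated up to logarithms in \cite{KvdG}. Chardon, Pathak and Zhivotovskiy \cite{CPZ} show that the logistic log-likelihood ratio is $O(d+z)$ for a Gaussian design. For the worst design it is of order $d\log(en/d)+z$ when $d\ge3$.

For Poisson regression with Gaussian design, Lerasle and Roche \cite{LR} prove existence for $n\gtrsim d+z$. They obtain the excess risk $O((d+z)/n)$ when, for some $\eta\in(0,1)$,
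\[
n\gtrsim e^{(1+1/\eta)B^2/2}\big((d+z)e^{4B\sqrt z}\big)^{1+\eta}.
\]
For smaller samples their error bound grows exponentially with $B^2$. They leave open a linear dependence on $d$ and the case of non-Gaussian designs.

For linear regression, Yi and Neykov \cite{YN} analyze the MLE under uniform noise. Compton and Schramm \cite{CS} reach the Hellinger modulus at level $d\log^4(n)/n$ for unknown symmetric log-concave noise, and prove a lower bound at level $d/n$ for symmetric unimodal noise. For exponential families and arbitrary designs, Baraud and Chen \cite{BC} obtain the squared Hellinger risk $d\log(n)/n$ with a robust $\rho$-estimator in place of the MLE.

\subsection{Aim of the paper and outline}

Our aim is to show that the plain MLE attains the Hellinger modulus at level $(d+z)/n$, without logarithmic loss and uniformly over all models satisfying (C) and (M). Section~\ref{sec:main} states the results. Section~\ref{sec:scheme} presents the proof scheme and the main lemmas, and Section~\ref{sec:disc} discusses the assumptions. The lemmas are proved in Appendix~\ref{app:lemmas} and the main results in Appendix~\ref{app:main}. Appendix~\ref{app:tech} collects standard facts and calculations.

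\subsection{Notations}

The letters $C,c$ denote positive universal constants that may change from line to line. We write $\norm{\cdot}$ for the Euclidean norm and $\norm{x}_\Sigma^2=\dotp{\Sigma x}{x}$. We let $u_*=\beta_*/B$, or any unit vector if $\beta_*=0$. The variables $g,g'$ are independent standard Gaussians, with density $\varphi$ and tail $\bar\Phi$. We use that $\bar\Phi(t)$ is of order $e^{-t^2/2}/(1+t)$ for $t\ge0$. The law of the sample under $\beta$ is $\Pb_\beta$, and $z>0$ is arbitrary. All suprema are of Borel functions over Borel sets, hence universally measurable.

\section{Main results}\label{sec:main}

\textbf{Assumptions.} The model is well specified and satisfies (C) and (M). We call $X$ a \emph{Gaussian scale mixture} if $X=SZ$, with $Z\sim\mathcal N(0,I_d)$ and $S>0$ independent of $Z$. This includes the Gaussian, Student and Cauchy designs.

\begin{theorem}[Behavior of the likelihood in every model]\label{th:main}
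There are universal constants $C_1,c_1>0$ with the following property. Let $X$ be a Gaussian scale mixture and let $n,d,\beta_*$ be arbitrary. With probability at least $1-e^{-z}$, for all $\beta\in\R^d$,
\begin{equation}\label{eq:main}
\hat L_n(\beta)-\hat L_n(\beta_*)\ \ge\ c_1\,D\Big(\beta_*+\frac{\beta-\beta_*}{4}\Big)-C_1\frac{d+z}{n},
\end{equation}
and the same holds with $D(B\beta/\norm\beta)$ on the right when $\beta\ne0$. On this event, with $\eps_n=2C_1(d+z)/(c_1n)$:
\begin{enumerate}
\item[(i)] $n\big(\hat L_n(\beta_*)-\inf\hat L_n\big)\le C_1(d+z)$;
\item[(ii)] the set $\hat{\mathcal C}=\{\beta:\hat L_n(\beta)\le\inf\hat L_n+C_1(d+z)/n\}$ contains $\beta_*$ and every MLE, and
\[
N(\beta-\beta_*)\le4\,\omega_N(\eps_n)\quad\text{for every $\beta\in\hat{\mathcal C}$ and every seminorm $N$;}
\]
\item[(iii)] an MLE exists if $\cB(\eps_n)$ is bounded and each $t\mapsto p_t(y)$ is upper semicontinuous.
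\end{enumerate}
\end{theorem}

The constants do not depend on the model, on $\beta_*$ or on the law of $S$. Inequality \eqref{eq:main} is invariant under linear changes of variables, so it also holds when $Z$ has any invertible covariance.

Part (i) is a non-asymptotic Wilks bound. It extends the Gaussian design theorem of \cite{CPZ} from logistic regression to the whole class. Part (ii) reduces the analysis of the MLE in a given model to the calculation of a Hellinger distance. The variant with $B\beta/\norm\beta$ shows that near-minimizers of $\hat L_n$ estimate the direction of $\beta_*$ even when no MLE exists. For $Y=\one\{\theta>0\}$ it recovers Long's bound for learning halfspaces \cite{Long}.

The next result shows that (ii) is sharp. Let $N_\perp(\Delta)=\norm{\Delta-\dotp{\Delta}{u_*}u_*}$.

\begin{theorem}[Local minimax lower bound]\label{th:lower}
There is a universal $c_2>0$ with the following property. Let $X$ be a Gaussian scale mixture, $d\ge2$, $n\ge d+z$ and $\eps=c_2(d+z)/n$. For every estimator $\tilde\beta$ and every $R<\omega_{N_\perp}(\eps)$,
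\[
\sup_{\beta\in\cB(2\eps)}\Pb_\beta\big(N_\perp(\tilde\beta-\beta)\ge c_2R\big)\ge e^{-z}/8 .
\]
If $z\ge d$, the same holds for every seminorm in place of $N_\perp$.
\end{theorem}

Applying Theorem~\ref{th:main} at $\beta\in\cB(2\eps)$ and using the triangle inequality, the MLE has error at most $8\omega_N(C(d+z)/n)$ uniformly over this neighborhood. So it is locally minimax for $N_\perp$ at every $\beta_*$ of every model, up to universal factors in the error and in the sample size. The same holds for the Euclidean norm whenever the Hellinger balls are not much longer along $u_*$ than they are wide.

We turn to log-concave designs, which may be non-centered and may contain an intercept. Given $s>0$ and $K\ge e$, call a log-concave function $q:\R\to(0,1]$ a \emph{$K$-profile at scale $s$} if, for all $t\in\R$, all integers $k\ge1$ and both signs,
\begin{equation}\label{eq:profile}
h^2(t,t\pm s)\ge q(t)/K,\qquad h^2(t,t\pm ks)\le K^kq(t).
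\end{equation}

\begin{theorem}[Log-concave designs]\label{th:lc}
Let $X$ have a log-concave law with $\E XX^\top\succ0$, and let $q$ be a $K$-profile at scale $s$. Put $\eps=\E q(\theta)$ and $\Sigma=\E[q(\theta)XX^\top]/\eps$. The constants $C_K,c_K$ below depend only on $K$.
\begin{enumerate}
\item[(i)] If $n\eps\ge C_K(d+z)$, then with probability at least $1-e^{-z}$ we have $\hat L_n(\beta_*)-\inf\hat L_n\le\eps$, and every $\beta$ with $\hat L_n(\beta)\le\hat L_n(\beta_*)$ satisfies $\norm{\beta-\beta_*}_\Sigma\le2s$.
\item[(ii)] If $n\eps\le c_K(d+z)$ and $n\ge d+z$, then every estimator satisfies
\[
\sup_{\norm{\beta-\beta_*}_\Sigma\le s}\Pb_\beta\big(\norm{\tilde\beta-\beta}_\Sigma\ge c_Ks\big)\ge e^{-z}/8 .
\]
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:profiles} gives profiles with $K=36$ in three basic cases. In linear regression with log-concave noise, $q$ is the constant $h^2(0,s)$. For uniform noise on $[-1,1]$ and $n\gtrsim d+z$, the error of the MLE in the prediction norm is thus $O((d+z)/n)$, which matches the lower bound of \cite{CS}. In logistic regression, with $\sigma$ the logistic function, $q=s^2\sigma'$ for $s\le1$. The MLE then exists once $n\,\E\sigma'(\theta)\gtrsim d+z$, and its squared error in the Fisher norm is $O((d+z)/n)$, without any logarithmic factor.

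In Poisson regression, $q(t)=\min(1,s^2e^t)$ for $s\le1$. This leads to a \emph{clipped} Fisher information:
\[
\eps(s)=\E\min(1,s^2e^\theta),\qquad I_s=\E\big[\min(e^\theta,s^{-2})XX^\top\big].
\]
The excess risk of $\beta_*+\Delta$ is $\E[e^\theta(e^x-1-x)]$, where $x=\dotp\Delta X$.

\begin{corollary}[Poisson regression]\label{cor:poisson}
There are universal $C_3,c_3>0$ such that the following hold in the Poisson model, for every design as in Theorem~\ref{th:lc}. Each upper bound holds with probability at least $1-e^{-z}$.
\begin{enumerate}
\item[(i)] Suppose $n\eps(1)\ge C_3(d+z)$, and let $s\le1$ solve $n\eps(s)=C_3(d+z)$. Then the MLE exists and $\norm{\hat\beta_n-\beta_*}_{I_s}^2\le4C_3(d+z)/n$.
\item[(ii)] Suppose $\lambda=\E Y<\infty$. Let $P$ be the law of $X$ and $dQ=\lambda^{-1}e^\theta dP$. If
\[
n\ge C(d+z)\max\big(e^{\KL(Q\|P)},1/\lambda\big),
\]
then the MLE exists and its excess risk is at most $C(d+z)/n$.
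\item[(iii)] Suppose $X\sim\mathcal N(0,I_d)$, $d\ge2$ and $n\ge2C_3(d+z)$. Define $t_1,t_2\ge0$ by $n\bar\Phi(t_1)=C_3(d+z)$ and $ne^{-t_2^2/2}=c_3(d+z)$. Then the MLE exists and
\[
\norm{\hat\beta_n-\beta_*}\le Ce^{-Bt_1/2}.
\]
If $t_2\le B$, then for every estimator there is a $\beta$ within $e^{-Bt_2/2}$ of $\beta_*$ under which, with probability at least $e^{-z}/8$, the error is at least $ce^{-Bt_2/2}$ and the excess risk is at least $ce^{(B-t_2)^2/2}(d+z)/n$.
\end{enumerate}
\end{corollary}

Since $\eps(1)$ is of the order of $\Pb(Y\ge1)$, part (i) only asks for $C(d+z)$ nonzero counts on average. The factor $e^{\KL(Q\|P)}$ in (ii) is the sample size needed for importance sampling from $P$ to $Q$ \cite{CD}. For the Gaussian design it equals $e^{B^2/2}$, and (iii) shows that this threshold is necessary up to a factor $e^{O(1+B)}$. Both $t_1$ and $t_2$ are equivalent to $\sqrt{2\log(n/(d+z))}$ when $n/(d+z)\to\infty$. In the intermediate regime of \cite{LR}, the parameter error therefore decreases exponentially with $B$.

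\section{Proof scheme and main lemmas}\label{sec:scheme}

For one observation, put
\[
f(x)=\log\frac{p_{\theta+x}(Y)}{p_\theta(Y)},\qquad H(x)=h^2(\theta,\theta+x),\qquad H([a,a'])=H(a)+H(a').
\]
Almost surely $f$ is concave and $f(0)=0$. We need an upper bound on
\[
\Lambda(\Delta)=\sum_{i=1}^nf_i(\dotp{\Delta}{X_i})=n\big(\hat L_n(\beta_*)-\hat L_n(\beta_*+\Delta)\big).
\]
The proof has three parts. We first control $f$ by $H$ for a single observation. We then bound $\Lambda$ on any set whose indices stay, most of the time, in an interval of small Hellinger size. Finally we show that Hellinger balls have this property.

\subsection{Bounds for one observation}

\begin{lemma}\label{lem:one}
Fix $\theta$ and let $Y\sim P_\theta$.
\begin{enumerate}
\item[(i)] If $[s',t']\subset[s,t]$, then $h^2(s',t')\le h^2(s,t)$.
\item[(ii)] $\E[f(x)\vee(-2)]\le-2H(x)$.
\item[(iii)] With $\zeta=f(x)\one\{|f(x)|\le2\}$, we have $\Pb(|f(x)|>2)+\E\zeta^2+|\E\zeta|\le CH(x)$.
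\item[(iv)] Let $J\ni0$ be a compact interval and $F=\sup_Jf$. Then $\E F^2\le CH(J)$, and $\Pb(F>a)\le CH(J)e^{-a}$ for $a\ge2$.
\end{enumerate}
\end{lemma}

Truncating the log-likelihood ratio from below is classical \cite{WS}. Parts (i) and (iv) use the fact that likelihood ratio tests are threshold tests under (M) \cite{KR}.

\subsection{Localization by a soft envelope}

The next lemma holds for every design. As in \cite{BC}, it rests on the stability of Vapnik--Chervonenkis (VC) classes under monotone maps.

\begin{lemma}\label{lem:bv}
Let $(X_i,\phi_i)$ be independent copies of $(X,\phi)$, where $\phi:\R\to\R$ is a random function with $\phi(0)=0$ and total variation at most $V$. If $\lambda>0$ and $\lambda V\le1/2$ almost surely, then with probability at least $1-e^{-z}$,
\[
\sup_{\Delta\in\R^d}\sum_{i=1}^n\big(\phi_i(\dotp{\Delta}{X_i})-\E\phi(\dotp{\Delta}{X})\big)\le6\lambda n\,\E V^2+\frac{Cd+z}{\lambda}.
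\]
\end{lemma}

In localized VC bounds, a logarithm appears when the envelope of the class is much larger than its members \cite{GK}. This happens here, because the supremum of $\dotp\Delta X$ over a ball is about $\sqrt d$ times its typical value. We therefore use intervals that contain $\dotp\Delta X$ only most of the time.

\begin{proposition}[Soft envelope]\label{prop:soft}
Let $p\in\{1,2\}$, $A\ge1$, $\eps>0$, and let $T\subset\R^d$ be a bounded Borel set. Consider a random vector $\tilde X\in\R^d$, a random number $b\neq0$ and random compact intervals $J_1\subset J_2\subset\cdots$, jointly independent of $Y$ given $X$. Assume that $\{0,b\}\subset J_1$, that $J_k\subset[-k|b|,k|b|]$, and that:
\begin{itemize}
\item[(E1)] for each $\Delta\in T$ there is a $w$ with $\norm w\le1$ such that $|\dotp w{\tilde X}|\le k$ implies $\dotp\Delta X\in J_k$;
\item[(E2)] $\E H(J_k)\le\eps\,e^{Ak^p}$ for all $k\ge1$;
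\item[(E3)] $\E\big[H(b)\exp(|\dotp w{\tilde X}|^p/4)\big]\le\eps\,e^{2A}$ whenever $\norm w\le1$.
\end{itemize}
Let $\Pi_k$ be the projection onto $J_k$, and put
\[
\mathcal G(\Delta)=\sup_{k\ge1}\,e^{-3Ak^p/5}\,\E H\big(\Pi_k\dotp\Delta X\big).
\]
Then for every $\delta>0$, with probability at least $1-e^{-z}$,
\[
\Lambda(\Delta)\le-n\mathcal G(\Delta)+\delta n\eps+C_{A,\delta}(d+z)\qquad\text{for all }\Delta\in T.
\]
\end{proposition}

Inside $J_k$ we truncate $f$ and apply Lemma~\ref{lem:bv}. Outside $J_k$, concavity bounds $f$ by a line whose slope is that of the chord over $[0,b]$, and a linear process is controlled by a net. The observations with a steep chord are rare. Their contribution is bounded by a convex function of $w$, so a net suffices again.

\subsection{Geometry of the Hellinger balls}

Let $X=SZ$ and $d\ge2$. Put $G(s,t)=\E h^2(Ss,St)$. Then $\sqrt G$ is a pseudometric on $\R$, and $G$ has the monotonicity of Lemma~\ref{lem:one}(i). Describe $\beta$ by its norm $\rho$ and its angle $\psi\in[0,\pi]$ with $u_*$, where $\psi=0$ if $\beta=0$. With $g_\psi=g\cos\psi+g'\sin\psi$, we have $D(\beta)=\E G(Bg,\rho g_\psi)$. Define
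\[
\Dr(\rho)=\E G(Bg,\rho g),\qquad \Da(\psi)=\E G(Bg,Bg_\psi).
\]
For $\beta=\beta_*+\alpha u_*+v$ with $v\perp u_*$, we write $\beta^\flat=\beta_*+\alpha u_*+v/2$.

\begin{lemma}\label{lem:polar}
Let $\beta$ have polar coordinates $(\rho,\psi)$.
\begin{enumerate}
\item[(i)] $\Dr(\rho)\le2D(\beta)$, $\Da(\psi)\le6D(\beta)$, and $D(\beta)\le2\Dr(\rho)+2\Da(\psi)$.
\item[(ii)] $\Da(\psi')\le8\Da(\psi)$ if $0\le\psi'\le\min(2\psi,\pi)$. Also $D(0)\le8\Da(\psi)$ if $\psi\ge\pi/4$.
\item[(iii)] $\Da(\psi)\le48D(\beta^\flat)$, and $D(\beta_*+(\beta-\beta_*)/4)\le100D(\beta^\flat)$.
\end{enumerate}
\end{lemma}

So in every model a Hellinger ball is, up to constant factors in its level, a box in polar coordinates. The next lemma bounds the envelope of such a box.

\begin{lemma}\label{lem:box}
Let $0\le\rho_-\le B\le\rho_+<\infty$ and $\bar\psi\in[0,\pi]$ satisfy $\Dr(\rho_\pm)\le\eps$ and $\Da(\bar\psi)\le\eps$. For $\kappa\ge1$, let $m_\kappa^+(g)$ and $m_\kappa^-(g)$ be the maximum and minimum of $\rho(g\cos\psi+t\sin\psi)$ over $\rho\in[\rho_-,\rho_+]$, $\psi\in[0,\bar\psi]$ and $|t|\le\kappa$. Then
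\[
\E\,G\big(Bg,m_\kappa^\pm(g)\big)\le C\kappa\,e^{\kappa^2/2}\,\eps .
\]
\end{lemma}

The factor $e^{\kappa^2/2}$ matters. It is small enough to be offset by the Gaussian tail in $\mathcal G$.

\subsection{A lower bound in Hellinger distance}

Fano's inequality involves Kullback--Leibler divergences, which may be much larger than $D$, or infinite. Like Compton and Schramm \cite{CS} in linear regression, we set aside the observations with a large likelihood ratio. Each of them constrains only one linear form of the parameter. The resulting bound holds for every design and uses neither (C) nor (M).

\begin{proposition}\label{prop:fano}
There is a universal $c_0>0$ with the following property. Let $E\subset\R^d$ be a subspace of dimension $d'\ge1$ with a Euclidean norm $|\cdot|$. Let $\beta_0\in\R^d$ and $r>0$, and suppose that $D(\beta_0+w)\le\eps$ for all $w\in E$ with $|w|\le2r$. If $\eps\le1/8$ and $n\eps\le c_0(d'+z)$, then every estimator $\tilde w\in E$ satisfies
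\[
\sup_{|w|\le2r}\Pb_{\beta_0+w}\big(|\tilde w-w|\ge c_0r\big)\ge e^{-z}/8 .
\]
\end{proposition}

\section{Discussion of the paper's assumptions}\label{sec:disc}

\subsection{The design assumption}

Some condition on the design is necessary, since the logistic log-likelihood ratio can be of order $d\log(en/d)$ \cite{CPZ}. The same paper shows that it can be unbounded in $n$ even for $d=2$. Reducing the problem to the two coordinates $(\rho,\psi)$ is therefore not enough, and Lemma~\ref{lem:box} is what excludes this behavior.

Light tails are not necessary. Under a Cauchy design the Poisson population risk is infinite, yet Theorem~\ref{th:main} applies. That theorem does not cover an unknown intercept, although a known constant offset can be included in the family $(P_t)$. Theorem~\ref{th:lc} allows an intercept, at the price of condition \eqref{eq:profile}.

\subsection{The model assumptions}

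Condition (M) enters only through parts (i) and (iv) of Lemma~\ref{lem:one}. Correct specification is used throughout that lemma, and we prove nothing for misspecified models.

Our results have three further limits. First, the constants are not optimized. Second, we do not know whether the minimizer of $\hat L_n$ always satisfies $D(\hat\beta_n)\le C(d+z)/n$, without the dilation by $4$. Third, when $z$ is much smaller than $d$, the modulus need not be the optimal rate along $u_*$. In logistic regression with Gaussian design, the Hellinger ball has length of order $\sqrt{B^3d/n}$, whereas the norm can be estimated at the rate $\sqrt{B^3/n}$ \cite{CM}. The restriction to $N_\perp$ in Theorem~\ref{th:lower} thus cannot simply be dropped.

\appendix

\section{Proof of the main lemmas}\label{app:lemmas}

The standard facts (F1)--(F4) used below are stated in Appendix~\ref{app:tech}.

\subsection{Proof of the bounds for one observation}

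\begin{proof}[Proof of Lemma \ref{lem:one}]
For $s<t$ and $\lambda>0$, let $U_{s,t,\lambda}$ be the set of $y'$ such that $y'\ge y$ for some $y$ with $p_t(y)>\lambda p_s(y)$. It is an upper half-line, possibly empty or equal to $\R$. By (M) we have $p_t\ge\lambda p_s$ on it, and by definition $p_t\le\lambda p_s$ outside it. Integrating (M) over $y\notin U$ and $y'\in U$ shows that $t\mapsto P_t(U)$ is nondecreasing for every upper half-line $U$. The assumptions are preserved by the reflection $(t,y)\mapsto(-t,-y)$, so it suffices to treat shifts to the right.

(i) Let $s<t<t'$ and $U=U_{s,t,\lambda}$. Then
\[
\int\min(\lambda p_s,p_t)\,d\mu=\lambda P_s(U)+P_t(U^c)\ge\lambda P_s(U)+P_{t'}(U^c)\ge\int\min(\lambda p_s,p_{t'})\,d\mu .
\]
The identity $\sqrt{aa'}=\frac14\int_0^\infty\min(\lambda a,a')\lambda^{-3/2}d\lambda$ gives $h^2(s,t)\le h^2(s,t')$.

(ii) and (iii). Let $W=e^{f(x)/2}-1$, so that $\E W=-H(x)$ and $\E W^2\le2H(x)$. We have $f(x)\vee(-2)\le2W$, which gives (ii). Each of $\one\{|f(x)|>2\}$, $\zeta^2$ and $|\zeta-2W|$ is at most $CW^2$, which gives (iii).

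(iv) It suffices to treat $J=[0,x]$. The half-lines $U_{\theta,\theta+t,e^a}$, $0<t\le x$, are nested. Each of them satisfies
\[
P_\theta(U)\le e^{-a}P_{\theta+t}(U)\le e^{-a}P_{\theta+x}(U).
\]
Their union $U$ is the limit of an increasing sequence of them, so $P_\theta(U)\le e^{-a}P_{\theta+x}(U)$. It contains $\{F>a\}$, and
\[
2H(x)\ge\Big(\sqrt{P_{\theta+x}(U)}-\sqrt{P_\theta(U)}\Big)^2\ge(e^{a/2}-1)^2P_\theta(U).
\]
This proves the tail bound.

By concavity, $f\le2|f(x/2)|$ on $[x/2,x]$, and $f\le2|f(x/2)|+|f(x)|$ on $[0,x/2]$. Hence
\[
0\le F\wedge2\le2\big(|f(x/2)|\wedge2\big)+\big(|f(x)|\wedge2\big).
\]
Parts (i) and (iii) give $\E(F\wedge2)^2\le CH(x)$. The tail bound controls $\E[F^2\one\{F>2\}]$.
\end{proof}

\subsection{Proof of the soft envelope bound}

\begin{proof}[Proof of Lemma \ref{lem:bv}]
Let $\sigma_i$ be independent random signs and $R=\sup_\Delta\sum_i\sigma_i\phi_i(\dotp\Delta{X_i})$. Condition on the data. We first show that
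\begin{equation}\label{eq:rad}
\E_\sigma R\le C\Big(d\sum_iV_i^2\Big)^{1/2}.
\end{equation}
By the Jordan decomposition, we may assume that each $\phi_i$ is nondecreasing with values in an interval $[a_i,a_i+V_i]$. If $U_i$ is uniform on $[0,1]$, then $\phi_i(x)=a_i+V_i\Pb(x\in L_i)$, where $L_i=\{x:\phi_i(x)>a_i+V_iU_i\}$ is an upper half-line. By Jensen's inequality, it suffices to treat $\phi_i=V_i\one_{L_i}$ with fixed $L_i$.

The sets $\{i:\dotp\Delta{X_i}\in L_i\}$ form a class of VC dimension at most $d$. Indeed, any $d+1$ indices carry a nontrivial relation $\sum_i\nu_iX_i=0$. Suppose that $\Delta$ selects exactly those among them with $\nu_i>0$, and that $\Delta'$ selects exactly the others. Then $\sum_i\nu_i\dotp{\Delta-\Delta'}{X_i}>0$, a contradiction. Now \eqref{eq:rad} follows from (F1).

Changing $\sigma_i$ changes $R$ by at most $2V_i$. The bounded differences inequality and \eqref{eq:rad} give
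\[
\E_\sigma e^{2\lambda R}\le\exp\Big(2\lambda\E_\sigma R+2\lambda^2\sum_iV_i^2\Big)\le\exp\Big(Cd+3\lambda^2\sum_iV_i^2\Big).
\]
Let $R_0$ be the supremum in the statement. By symmetrization, and since $3\lambda^2V^2\le1$,
\[
\E e^{\lambda R_0}\le\E e^{2\lambda R}\le\exp(Cd+6\lambda^2n\,\E V^2).
\]
Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:soft}]
In this proof $C$ and $c$ may depend on $A$. We fix an integer $k_0\ge2$ and a number $0<\eta\le c$, to be chosen at the end. Lemma~\ref{lem:one} is applied conditionally on all the design variables. For $\Delta\in T$, write $x=\dotp\Delta X$ and $\tau=\dotp w{\tilde X}$, with $w$ as in (E1). Then
\begin{equation}\label{eq:xtau}
|x|\le(1+|\tau|)|b| .
\end{equation}
Let $\chi=\one\{|f(b)|>2\}$. Let $\xi=f(b)/b$ if $\chi=0$, and $\xi=0$ otherwise. Put
\begin{gather*}
F_k=\sup_{J_k}f,\qquad M=\sup_{k\ge1}(F_k-2Ak^p)_+,\qquad t_k=2Ak^p+k_0,\qquad\gamma_k=\tfrac35Ak^p,\\
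\phi_k(x)=\big(f(\Pi_kx)\vee(-2)\big)\wedge t_k-\xi\,\Pi_kx,\qquad\Gamma(\tau)=20A\big(|\tau|^p-k_0^p/2\big)_+ .
\end{gather*}

\textbf{First step: a pointwise bound.} We claim that for $k\ge k_0$,
\begin{equation}\label{eq:point}
f(x)\le\phi_k(x)+\xi x+2(M-k_0)_++\chi\,\Gamma(\tau).
\end{equation}
If $\chi=0$, then $f(x)\le f(\Pi_kx)+\xi(x-\Pi_kx)$ by concavity, because $J_k$ contains $0$ and $b$. So, whatever the value of $\chi$,
\[
f(x)\le f(\Pi_kx)\vee(-2)+\xi(x-\Pi_kx)+\chi\one\{x\notin J_k\}\big(2+f(x)_+\big).
\]
Capping the first term at $t_k$ costs at most $(F_k-t_k)_+\le(M-k_0)_+$. If $x\notin J_k$, then $|\tau|>k_0$, and $x\in J_j$ for $j=\lceil|\tau|\rceil\le2|\tau|$. In that case
\[
2+f(x)_+\le2+M+8A|\tau|^p\le(M-k_0)_++10A|\tau|^p\le(M-k_0)_++\Gamma(\tau).
\]
This proves \eqref{eq:point}.

\textbf{Second step: the mean.} By \eqref{eq:xtau}, $|x-\Pi_kx|\le(1+|\tau|)|b|\one\{|\tau|>k_0\}$. Lemma~\ref{lem:one}(ii), (iii) and (E3) give
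\begin{align*}
\E[\phi_k(x)+\xi x]&\le-2\E H(\Pi_kx)+C\,\E\big[H(b)(1+|\tau|)\one\{|\tau|>k_0\}\big]\\
&\le-2\E H(\Pi_kx)+C\eps e^{-k_0/8}.
\end{align*}

\textbf{Third step: the bounded part.} Since $f$ is unimodal, the total variation $V_k$ of $\phi_k$ satisfies
\[
V_k\le2(F_k\wedge t_k)+\sum_{a\text{ endpoint of }J_k}\big(|f(a)|\wedge2\big)+2k|\xi b| .
\]
Thus $V_k\le Ck^p$ for $k\ge k_0$. By Lemma~\ref{lem:one} and (E2), $\E V_k^2\le Ck^2\eps e^{Ak^p}$. Apply Lemma~\ref{lem:bv} with $\lambda=\eta e^{-Ak^p/2}$. With probability at least $1-e^{-z-k}$,
\[
\sup_\Delta\sum_i\big(\phi_{k,i}(x_i)-\E\phi_k(x)\big)\le Ce^{\gamma_k}\big(\eta n\eps+(d+z)/\eta\big).
\]

\textbf{Fourth step: the linear part.} By \eqref{eq:xtau} and (E3), $\E[H(b)e^{|x|/(4|b|)}]\le C\eps$ on $T$. By convexity and Fatou's lemma, this remains true on the closed convex hull $T'$ of $T\cup(-T)$. Since $|\xi b|\le2$, Lemma~\ref{lem:one}(iii) gives $\E|\xi x|^j\le C8^jj!\,\eps$ for $j\ge2$. Hence $\log\E e^{\eta(\xi x-\E\xi x)}\le C\eta^2\eps$ on $T'$. The centered sum is linear in $\Delta$. By (F2) and a union bound, with probability at least $1-e^{-z-2}$,
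\[
\sup_{\Delta\in T}\sum_i(\xi_ix_i-\E\xi x)\le C\big(\eta n\eps+(d+z)/\eta\big).
\]

\textbf{Fifth step: the remainders.} By Lemma~\ref{lem:one}(iv) and (E2), for $a\ge0$,
\[
\Pb(M>a)\le\sum_kC\eps e^{Ak^p}e^{-a-2Ak^p}\le C\eps e^{-a}.
\]
So $\E e^{(M-k_0)_+/2}\le1+C\eps e^{-k_0}$. With probability at least $1-e^{-z-2}$,
\[
\sum_i(M_i-k_0)_+\le Cn\eps e^{-k_0}+2(z+2).
\]

The map $w\mapsto\sum_i\chi_i\Gamma(\dotp w{\tilde X_i})$ is convex. By (F2), its supremum over the unit ball is at most its maximum over $5^d$ points of the form $2w$ with $\norm w\le1$. Let $\lambda=1/(640A)$. Then $\lambda\Gamma(2\tau)\le|\tau|^p/8$, and $\Gamma(2\tau)>0$ implies $|\tau|^p/8>k_0/64$. By Lemma~\ref{lem:one}(iii) and (E3),
\[
\E e^{\lambda\chi\Gamma(2\tau)}\le1+C\,\E\big[H(b)e^{|\tau|^p/4-k_0/64}\big]\le1+C\eps e^{-k_0/64}.
\]
With probability at least $1-e^{-z-2}$, the supremum is therefore at most $C(n\eps e^{-k_0/64}+d+z)$.

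\textbf{Final step.} The failure probabilities sum to less than $e^{-z}$. Outside the failure events, for all $k\ge k_0$ and $\Delta\in T$,
\[
\Lambda(\Delta)\le-2n\E H(\Pi_kx)+Cn\eps e^{-k_0/64}+Ce^{\gamma_k}\big(\eta n\eps+(d+z)/\eta\big).
\]
Let $\delta'=\delta/(1+e^{\gamma_1})$. Choose $k_0$ so that $Ce^{-k_0/64}\le\delta'/2$, and then $\eta$ so that $Ce^{\gamma_{k_0}}\eta\le\delta'/2$. Put $m=\delta'n\eps+Ce^{\gamma_{k_0}}(d+z)/\eta$. Since $H(\Pi_kx)$ is nondecreasing in $k$, we obtain
\[
\Lambda(\Delta)\le-2n\E H(\Pi_kx)+e^{\gamma_k}m\qquad\text{for all }k\ge1,
\]
where the case $k<k_0$ follows from the inequality at level $k_0$.

If $n\mathcal G(\Delta)\ge m$, take the $k$ that attains $\mathcal G(\Delta)$. This gives $\Lambda(\Delta)\le e^{\gamma_k}(m-2n\mathcal G(\Delta))\le-n\mathcal G(\Delta)$. Otherwise $k=1$ gives $\Lambda(\Delta)\le e^{\gamma_1}m\le(1+e^{\gamma_1})m-n\mathcal G(\Delta)$.
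\end{proof}

\subsection{Proof of the geometric lemmas}

We use the following consequence of monotonicity several times. Let $t$ be a function of $g$. Suppose that, given $g$, the point $t$ lies between $Bg$ and a random point $t'$ with probability at least $\pi_0$. Then
\begin{equation}\label{eq:beyond}
\E G(Bg,t)\le\E G(Bg,t')/\pi_0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:polar}]
(i) Given $g\ge0$, we have $g_\psi\le g$ with probability at least $1/2$, and symmetrically for $g<0$. If $\rho\le B$, then \eqref{eq:beyond} with $t=\rho g$ and $t'=\rho g_\psi$ gives $\Dr(\rho)\le2D(\beta)$. If $\rho>B$, the same argument applies with $B$ and $\rho$ exchanged, because the pair $(g,g_\psi)$ is exchangeable. The other two bounds follow from the triangle inequality for the three variables $Bg$, $Bg_\psi$ and $\rho g_\psi$, since $\E G(Bg_\psi,\rho g_\psi)=\Dr(\rho)$.

(ii) Let $\psi\le\pi/2$ and $\psi'\le2\psi$. Given two unit vectors of $\R^3$ at angle $\psi'$, there is a third one at angle $\psi$ from both. The triangle inequality gives $\Da(\psi')\le4\Da(\psi)$.

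Let $\psi\ge\pi/2$. Given $g$, the point $0$ lies between $Bg$ and $Bg_\psi$ with probability at least $1/2$, so $D(0)\le2\Da(\psi)$. Moreover $\Da(\psi')\le4D(0)$ for every $\psi'$. This proves the first claim, and the second one for $\psi\ge\pi/2$. If $\pi/4\le\psi\le\pi/2$, then $D(0)\le2\Da(\pi/2)\le8\Da(\psi)$.

(iii) Let $\beta'=\beta_*+(\beta-\beta_*)/4$, and let $\psi'$ and $\psi^\flat$ be the angles of $\beta'$ and $\beta^\flat$. Then $\psi'\le\psi\le2\psi^\flat$. The last inequality follows from the concavity of $\arctan$ if $B+\alpha>0$, and is immediate otherwise. By (i) and (ii), both $\Da(\psi)$ and $\Da(\psi')$ are at most $48D(\beta^\flat)$.

It remains to show that $\Dr(\norm{\beta'})\le2D(\beta^\flat)$, since (i) then gives the second claim. We have
\[
\norm{\beta'}^2-B^2=\tfrac14\big(2B\alpha+\tfrac14\alpha^2+\tfrac14\norm v^2\big)\le\tfrac14\big(\norm{\beta^\flat}^2-B^2\big).
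\]
If $\norm{\beta'}\ge B$, then $\norm{\beta'}\le\norm{\beta^\flat}$, and we conclude by monotonicity and (i). If $\norm{\beta'}<B$, then $\alpha<0$ and $B+\alpha\le\norm{\beta'}$. Hence
\[
\Dr(\norm{\beta'})\le\E G(Bg,(B+\alpha)g)\le2D(\beta^\flat),
\]
by \eqref{eq:beyond} with $t'=(B+\alpha)g+\norm vg'/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:box}]
We have $m_\kappa^-(g)=-m_\kappa^+(-g)$, and replacing $G(s,t)$ by $G(-s,-t)$ changes neither $\Dr$ nor $\Da$. So it suffices to treat $m=m_\kappa^+(g)$. Let
\[
y=y(g)=\max_{0\le\psi\le\bar\psi}(g\cos\psi+\kappa\sin\psi).
\]
Then $y\ge g$, $y^2\le g^2+\kappa^2$, and $m=\max(\rho_-y,\rho_+y)\ge Bg$.

\textbf{Case 1: $\bar\psi\le\pi/4$.} Here $y=g\cos\bar\psi+\kappa\sin\bar\psi$ for $g\le\kappa\cot\bar\psi$, and $y=\sqrt{g^2+\kappa^2}$ otherwise. The derivative of $g\mapsto y(g)$ is at least $1/\sqrt2$. Since $y^2\le g^2+\kappa^2$, the density of $y$ is at most $\sqrt2e^{\kappa^2/2}\varphi$. By the triangle inequality,
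\[
G(Bg,m)\le2G(Bg,By)+2G(By,\rho_-y)+2G(By,\rho_+y).
\]
By the density bound, $\E G(By,\rho_\pm y)\le\sqrt2e^{\kappa^2/2}\eps$. We split the first term according to the two expressions for $y$.

If $g\le\kappa\cot\bar\psi$ and $g'\ge\kappa$, then $g\le y\le g_{\bar\psi}$. This part of $\E G(Bg,By)$ is thus at most $\Da(\bar\psi)/\bar\Phi(\kappa)\le C\kappa e^{\kappa^2/2}\eps$.

If $g>\kappa\cot\bar\psi$, then $y\cos\bar\psi\le g\le y$. By the density bound and \eqref{eq:beyond}, this part is at most
\[
\E G(By\cos\bar\psi,By)\le\sqrt2e^{\kappa^2/2}\,\E G(Bg\cos\bar\psi,Bg)\le2\sqrt2e^{\kappa^2/2}\Da(\bar\psi).
\]

\textbf{Case 2: $\bar\psi>\pi/4$.} By Lemma~\ref{lem:polar}(ii), $\E G(0,Bg)\le8\eps$, and so $\E G(0,\rho_+g)\le18\eps$. Since $Bg\le m\le\rho_+\sqrt{g^2+\kappa^2}$,
\[
G(Bg,m)\le4G(0,Bg)+2G\big(0,\rho_+\sqrt{g^2+\kappa^2}\big).
\]
For $t\ge0$, put $t'=\sqrt{(t^2-\kappa^2)_+}$. Then $1+t\le(1+\kappa)(1+t')$, so
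\[
\Pb\big(\sqrt{g^2+\kappa^2}>t\big)=2\bar\Phi(t')\le C\kappa e^{\kappa^2/2}\bar\Phi(t).
\]
The function $t\mapsto G(0,\rho_+t)$ is nondecreasing on $\R_+$ and vanishes at $0$. Therefore
\[
\E G\big(0,\rho_+\sqrt{g^2+\kappa^2}\big)\le C\kappa e^{\kappa^2/2}\,\E G(0,\rho_+g)\le C\kappa e^{\kappa^2/2}\eps.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Proposition \ref{prop:fano}]
Suppose first that $d'<\max(8,z)$, so that $n\eps\le c_0(8+2z)$. Take $w\in E$ with $|w|=2r$. The squared Hellinger distance between $\beta_0+w$ and $\beta_0-w$ is at most $4\eps$. By (F3), under one of these parameters the error is at least $2r$ with probability at least $\frac14e^{-16n\eps}$. This is at least $e^{-z}/8$ if $c_0\le1/200$.

Suppose now that $d'\ge\max(8,z)$. Let $\mathbb B_r$ be the ball of radius $r$ in $E$. Draw $W$ uniformly from $\mathbb B_r$, and then the sample from $\Pb_{\beta_0+W}$. Put
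\[
p_i^w=p_{\dotp{\beta_0+w}{X_i}},\qquad p_i^*=p_{\dotp{\beta_*}{X_i}},\qquad\varrho_i^w=p_i^w\one\{p_i^w>e\,p_i^*\},
\]
and
\[
I=\{i:\varrho_i^W(Y_i)>0\},\qquad R=\prod_{i\notin I}\frac{p_i^W(Y_i)}{p_i^*(Y_i)}.
\]
For two densities $p$ and $p^*$, we have $p\le C(\sqrt p-\sqrt{p^*})^2$ where $p>ep^*$. Elsewhere, $(p-p^*)^2/p^*\le C(\sqrt p-\sqrt{p^*})^2$. The first bound gives $\E\int\varrho_i^w\,d\mu\le C\eps$ for $w\in\mathbb B_{2r}$. Moreover,
\[
\int_{p\le ep^*}\frac{p^2}{p^*}+\int_{p>ep^*}p\;=\;1+\int_{p\le ep^*}\frac{(p-p^*)^2}{p^*}-\int_{p>ep^*}(p-p^*),
\]
so the second bound gives $\E R\le(1+C\eps)^n$. Likewise $\E e^{|I|}\le(1+C\eps)^n$. By Markov's inequality,
\[
\Pb\big(|I|>d'/2\ \text{ or }\ R>e^{d'}\big)\le2e^{Cn\eps-d'/2}.
\]

Fix a set $I_0$ with $|I_0|\le d'/2$. On $\{I=I_0,\ R\le e^{d'}\}$, the density of the responses given the design and $W=w$ is at most
\[
e^{d'}\prod_{i\in I_0}\varrho_i^w(y_i)\prod_{i\notin I_0}p_i^*(y_i).
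\]
As a function of $w$, this is constant on the cosets of $\{w\in E:\dotp w{X_i}=0\text{ for }i\in I_0\}$, a subspace of dimension at least $d'/2$. A coset that meets $\mathbb B_r$ meets $\mathbb B_{2r}$ in a ball of radius at least $r$. Hence, for $\delta\le1$ and fixed data,
\[
\int_{\mathbb B_r}\one\{|\tilde w-w|\le\delta r\}\prod_{i\in I_0}\varrho_i^w(y_i)\,dw\le\delta^{d'/2}\int_{\mathbb B_{2r}}\prod_{i\in I_0}\varrho_i^w(y_i)\,dw .
\]
Divide by $\operatorname{vol}\mathbb B_r=2^{-d'}\operatorname{vol}\mathbb B_{2r}$ and integrate over the data. This gives
\[
\Pb\big(|\tilde w-W|\le\delta r,\ I=I_0,\ R\le e^{d'}\big)\le(2e\sqrt\delta)^{d'}(C\eps)^{|I_0|}.
\]
Take $\delta=1/(4e^4)$ and sum over $I_0$. Altogether, $\Pb(|\tilde w-W|\le\delta r)\le3e^{Cn\eps-d'/2}$. Since $n\eps\le2c_0d'$, this is at most $3e^{-d'/4}<1/2$ for $c_0$ small enough.
\end{proof}

\section{Proof of the main results}\label{app:main}

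\subsection{Behavior of the likelihood in every model}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $d\ge2$, by adding a coordinate to $Z$. For $\Delta=\alpha u_*+v$ with $v\perp u_*$, write $r=\norm v$ and $D^\flat(\Delta)=D((\beta_*+\Delta)^\flat)$. By Lemma~\ref{lem:polar}(iii), both inequalities of the theorem follow if, with probability at least $1-e^{-z}$,
\begin{equation}\label{eq:flat}
\Lambda(\Delta)\le C(d+z)-c\,nD^\flat(\Delta)\qquad\text{for all }\Delta .
\end{equation}

\textbf{First step: one box.} Fix $\eps>0$. Consider a polar box as in Lemma~\ref{lem:box}, with $\Dr(\rho_\pm)\le6\eps$ and $\Da(\bar\psi)\le6\eps$, and not reduced to $\{\beta_*\}$. Let $T$ be the set of $\Delta$ such that $(\beta_*+\Delta)^\flat$ lies in the box. Put $g=\dotp{u_*}Z$, $\tilde X=Z-gu_*$, and
\[
J_k=S\cdot\big[m_{2k}^-(g)-Bg,\ m_{2k}^+(g)-Bg\big].
\]
The endpoints of $J_k$ are the extreme values of $S(\alpha g\pm kr)$ over $\Delta\in T$. Let $b$ be an endpoint of $J_1$ of largest modulus. Then $|b|=S\max_T(|\alpha g|+r)$, which is positive almost surely, and $J_k\subset[-k|b|,k|b|]$.

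We check the assumptions of Proposition~\ref{prop:soft} with $p=2$, $A=9/4$, and $C\eps$ in place of $\eps$. Take $w=v/r$, or any unit vector orthogonal to $u_*$ if $r=0$, and put $g'=\dotp w{\tilde X}$. Then $x=\dotp\Delta X=S(\alpha g+rg')$, which gives (E1). Lemma~\ref{lem:box} gives $\E H(J_k)\le Cke^{2k^2}\eps$, hence (E2). Finally $H(b)$ depends only on $(S,g)$, which is independent of $\tilde X$, and $\E e^{g'^2/4}=\sqrt2$. This gives (E3).

Next we bound $\mathcal G(\Delta)$ from below. Let
\[
\mathcal H_k=\E H\big(S(\alpha g+kr)\vee0\big)+\E H\big(S(\alpha g-kr)\wedge0\big).
\]
If $g'\ge k$, then $\Pi_kx\ge S(\alpha g+kr)$. If $g'\le-k$, then $\Pi_kx\le S(\alpha g-kr)$. Hence $\E H(\Pi_kx)\ge\bar\Phi(k)\mathcal H_k$. Splitting according to the events $\{2k-2\le|g'|<2k\}$, we obtain
\[
D^\flat(\Delta)=\E H\big(S(\alpha g+rg'/2)\big)\le\sum_{k\ge1}e^{-2(k-1)^2}\mathcal H_k\le\mathcal G(\Delta)\sum_{k\ge1}\frac{e^{-2(k-1)^2+27k^2/20}}{\bar\Phi(k)}.
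\]
The last series converges, because $\frac{27}{20}+\frac12<2$. So $\mathcal G\ge c_*D^\flat$ for a universal $c_*>0$. Apply Proposition~\ref{prop:soft} with $\delta$ a small universal constant. With probability at least $1-e^{-z}$, for all $\Delta\in T$,
\begin{equation}\label{eq:level}
\Lambda(\Delta)\le-c_*nD^\flat(\Delta)+c_*n\eps/8+C_*(d+z),
\end{equation}
where $C_*$ is universal.

\textbf{Second step: one level.} The ball $\cB(\eps)$ contains $\beta_*$. It is covered by an increasing sequence of polar boxes whose parameters $\rho_\pm$ and $\bar\psi$ are polar coordinates of points of $\cB(\eps)$. By Lemma~\ref{lem:polar}(i), the first step applies to each box, except to $\{\beta_*\}$, where \eqref{eq:level} is trivial. The failure events increase along the sequence. So \eqref{eq:level} holds on all of $\{D^\flat\le\eps\}$ with probability at least $1-e^{-z}$.

\textbf{Final step: all levels.} For $j\ge0$, apply the second step with $2^j(d+z)$ in place of $z$ and with
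\[
\eps_j=2^j\cdot\frac{16C_*(d+z)}{c_*n}.
\]
The failure probabilities sum to at most $e^{-z}$, since $d\ge2$. On the remaining event, $\Lambda\le-c_*nD^\flat+c_*n\eps_j/4$ on $\{D^\flat\le\eps_j\}$ for every $j$. For a given $\Delta$, take the smallest such $j$. If $j\ge1$, then $\eps_j\le2D^\flat(\Delta)$. If $j=0$, then $n\eps_j\le C(d+z)$. This proves \eqref{eq:flat}.

Part (i) follows from \eqref{eq:main} because $D\ge0$. For $\beta\in\hat{\mathcal C}$, inequality \eqref{eq:main} gives $\beta_*+(\beta-\beta_*)/4\in\cB(\eps_n)$, which proves (ii). Under the assumptions of (iii), $\hat L_n$ is lower semicontinuous and its nonempty sublevel set $\hat{\mathcal C}$ is compact.
\end{proof}

\subsection{Local minimax lower bound}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We may assume $R\ge0$. Choose $\beta_*+\alpha u_*+v_0\in\cB(\eps)$ with $v_0\perp u_*$ and $\norm{v_0}=2r>R$. Let $v\perp u_*$ with $\norm v\le2r$. The point $\alpha g+\norm vg'$ lies between $\alpha g-2rg'$ and $\alpha g+2rg'$. By Lemma~\ref{lem:one}(i),
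\[
D(\beta_*+\alpha u_*+v)\le\E H\big(S(\alpha g+2rg')\big)+\E H\big(S(\alpha g-2rg')\big)\le2\eps .
\]
Apply Proposition~\ref{prop:fano} with $E=u_*^\perp$, $\beta_0=\beta_*+\alpha u_*$, and $\tilde w$ the projection of $\tilde\beta$ onto $E$. Its conditions hold for small $c_2$, since $d-1\ge d/2$ and $n\ge d+z$.

If $z\ge d$, apply (F3) to $\beta_*$ and a point $\beta\in\cB(\eps)$ with $N(\beta-\beta_*)>R$. Under one of them, the error is at least $R/2$ with probability at least $\frac14e^{-8c_2z}$.
\end{proof}

\subsection{Log-concave designs}

\begin{proof}[Proof of Theorem \ref{th:lc}]
Let $P$ be the law of $X$. The probability measure $d\nu=q(\theta)\,dP/\eps$ is log-concave. Under $\nu$, the variable $x=\dotp\Delta X$ is log-concave with second moment $\norm\Delta_\Sigma^2$. Let $L_0$ be the integer in (F4).

(i) Apply Proposition~\ref{prop:soft} with $p=1$, $A=\log2+L_0\log K$, and
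\[
T=\{\norm\Delta_\Sigma\le2s\},\qquad b=L_0s,\qquad J_k=[-kb,kb],\qquad\tilde X=2\Sigma^{-1/2}X/L_0 .
\]
For $w=\Sigma^{1/2}\Delta/(2s)$ we have $\dotp w{\tilde X}=x/b$, which gives (E1). Condition (E2) follows from \eqref{eq:profile}. By \eqref{eq:profile} and (F4), the left side of (E3) is at most $2K^{L_0}\eps$.

If $\norm\Delta_\Sigma=2s$, then $\nu(|x|\ge s)\ge c$ by (F4). Hence $\E H(\Pi_1x)\ge c\eps/K$, and $\mathcal G(\Delta)\ge c'_K\eps$ for some $c_K'\in(0,1]$. Take $\delta=c'_K/4$ and $C_K$ large. Then $\Lambda\le n\eps$ on $T$, and $\Lambda<0$ on the boundary of $T$. Since $\Lambda$ is concave and $\Lambda(0)=0$, it is negative outside $T$.

(ii) By \eqref{eq:profile} and monotonicity, $H(x)\le K^{1+|x|/s}q(\theta)$. So (F4) gives
\begin{equation}\label{eq:Dlc}
D(\beta_*+\Delta)\le2K\eps\qquad\text{whenever }\norm\Delta_\Sigma\le s/(L_0\log K).
\end{equation}
Apply Proposition~\ref{prop:fano} with $E=\R^d$, $|\cdot|=\norm\cdot_\Sigma$ and $\beta_0=\beta_*$.
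\end{proof}

\subsection{Poisson regression}

\begin{proof}[Proof of Corollary \ref{cor:poisson}]
We use the profile $q(t)=\min(1,s^2e^t)$, for which $\Sigma=s^2I_s/\eps(s)$. We let $C_3$ be the constant $C_K$ for $K=36$. Whenever Theorem~\ref{th:lc}(i) applies, the MLE exists, because $\hat L_n$ is continuous and has a nonempty bounded sublevel set. Part (i) is then a restatement of that theorem.

(ii) The law $Q$ is log-concave. Let $m=\E_Q\theta$, so that $e^{\KL(Q\|P)}=e^m/\lambda$. Put $s^2=eC_3(d+z)/(n\lambda)$. By assumption, $s^2\le e^{-m}$ and $s$ is smaller than a universal constant of our choice. Therefore
\[
s^2e^\theta\one\{\theta\le m\}\le q(\theta)\le s^2e^\theta .
\]
By (F4), $Q(\theta\le m)\ge1/e$, so $s^2\lambda/e\le\eps(s)\le s^2\lambda$. Theorem~\ref{th:lc}(i) applies. Fix $\hat\beta_n$ on the corresponding event and let $x=\dotp{\hat\beta_n-\beta_*}X$. Then
\[
s^2\lambda\,\E_Q\big[x^2\one\{\theta\le m\}\big]\le\E[q(\theta)x^2]\le4s^2\eps(s)\le4s^4\lambda .
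\]
By (F4), the event $\{x^2<c\,\E_Qx^2\}$ has $Q$-probability at most $1/(2e)$ for small $c$. Hence $\E_Qx^2\le Cs^2$. As $s$ is small, (F4) bounds the excess risk by
\[
\lambda\,\E_Q\big[x^2e^{|x|}\big]\le C\lambda s^2\le C(d+z)/n .
\]

(iii) For $s=e^{-Bt/2}$ with $t\ge0$, we have $q(\theta)=\min(1,e^{B(g-t)})$, where $g=\dotp{u_*}X$. The matrix $\Sigma$ is the identity on $u_*^\perp$ and has eigenvalue $\E_\nu g^2$ along $u_*$. Since $q$ is nondecreasing, $\nu(|g|\le1/2)\le C\nu(g\ge1/2)$, and so $\Sigma\succeq cI_d$. Moreover $\eps(s)\ge\bar\Phi(t)$. The upper bound follows from Theorem~\ref{th:lc}(i) with $t=t_1$.

Now take $t=t_2\le B$. Then $\eps(s)\le\E e^{t(g-t)}=e^{-t^2/2}=c_3(d+z)/n$. By \eqref{eq:Dlc}, for small $c_3$ we may apply Proposition~\ref{prop:fano} with $E=u_*^\perp$, $\beta_0=\beta_*$ and $r=cs$. It yields a parameter $\beta=\beta_*+v$, with $v\perp u_*$ and $\norm v\le s$, under which the error $\Delta$ satisfies $\norm\Delta\ge cs$ with probability at least $e^{-z}/8$. Under $\beta$, the excess risk of $\beta+\Delta$ is
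\[
e^{\norm\beta^2/2}\big(e^{\dotp\beta\Delta+\norm\Delta^2/2}-1-\dotp\beta\Delta\big)\ge\tfrac12e^{B^2/2}\norm\Delta^2 .
\]
Finally, $e^{B^2/2}s^2=e^{(B-t)^2/2}e^{-t^2/2}$.
\end{proof}

\section{Technical lemmas and calculations}\label{app:tech}

\subsection{Standard facts}

\begin{itemize}
\item[(F1)] Let $\mathcal A$ be a class of subsets of $\{1,\dots,n\}$ of VC dimension at most $d$, let $V_i\ge0$, and let $\sigma_i$ be independent signs. Then $\E\max_{I\in\mathcal A}\sum_{i\in I}\sigma_iV_i\le C(d\sum_iV_i^2)^{1/2}$. This is Dudley's entropy bound, combined with the uniform covering bound for VC classes applied to the weights $V_i^2$ \cite[Corollary 2.2.8 and Theorem 2.6.4]{vdVW}.
\item[(F2)] A compact symmetric convex set $T'\subset\R^d$ contains a set $\mathcal N$ of at most $5^d$ points such that $T'\subset2\operatorname{conv}\mathcal N$. It suffices to take a maximal $1/2$-separated set for the gauge of $T'$.
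\item[(F3)] If two laws of one observation are at squared Hellinger distance at most $\eta\le1/2$, then any test based on $n$ observations errs, under one of them, with probability at least $\frac14(1-\eta)^{2n}\ge\frac14e^{-4n\eta}$ \cite{LeCam}.
\item[(F4)] Linear images of log-concave laws are log-concave. There is a universal integer $L_0\ge1$ such that every real log-concave variable $x$ with $\E x^2=1$ satisfies $\E e^{|x|/L_0}\le2$ \cite{Borell}. By the Paley--Zygmund inequality, it follows that $\Pb(|x|\ge1/2)\ge c$. Such a variable also satisfies $\Pb(|x|\le t)\le Ct$ for $t>0$ \cite{CW}, and $\Pb(x\le\E x)\ge1/e$ \cite{LV}.
\end{itemize}

\subsection{Calculation of the profiles}

\begin{lemma}\label{lem:profiles}
The following functions are $36$-profiles at scale $s$:
\begin{enumerate}
\item[(i)] $q=h^2(0,s)$ in a location model, for every $s>0$;
\item[(ii)] $q(t)=s^2\sigma'(t)$ in the logistic model, for $0<s\le1$;
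\item[(iii)] $q(t)=\min(1,s^2e^t)$ in the Poisson model, for $0<s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three functions are log-concave with values in $(0,1]$.

(i) We have $h^2(t,t\pm s)=q$. The triangle inequality gives $h^2(t,t\pm ks)\le k^2q$.

(ii) We have $h^2(t,t+x)=1-\cos a$, where $a=\frac12\big|\int_t^{t+x}\sqrt{\sigma'}\big|\le\pi/2$. Moreover $a^2/3\le1-\cos a\le a^2/2$ and $|(\log\sigma')'|\le1$. Hence $h^2(t,t\pm s)\ge q(t)/(12e)$ and $h^2(t,t\pm ks)\le k^2e^kq(t)$.

(iii) We have $h^2(t,t+x)=1-e^{-a}$, where $a=\frac12e^t(e^{x/2}-1)^2$. Moreover $\frac12\min(1,a)\le1-e^{-a}\le\min(1,a)$. Since $|e^{\pm s/2}-1|\ge s/3$ and $|e^{\pm ks/2}-1|\le kse^{k/2}$, we obtain $h^2(t,t\pm s)\ge q(t)/36$ and $h^2(t,t\pm ks)\le k^2e^kq(t)$.

In each case, $k^2e^k\le36^k$ completes the proof.
\end{proof}

\end{document}
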